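\documentclass[a4paper,11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\renewcommand{\thesection}{\S~\arabic{section}.}
\newcounter{subsec}[section]
\newcommand{\subSect}{\medskip\refstepcounter{subsec}\arabic{section}.\thesubsec.}
\newtheorem{Old}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\renewcommand{\theThm}{\arabic{section}.\arabic{Thm}}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\PP}{\mathscr P}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}

\begin{document}

\begin{center}
\Large A Short Proof of Brudnyi's Theorem on\\
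Nonlinear Piecewise Polynomial Approximation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yu.~Brudnyi proved that every function of the multivariate $BV$ space
$V_{pq}^k$ of smoothness $s=d(\frac1p-\frac1q)$ has a piecewise polynomial
approximation $g_N$ over $N$ dyadic cubes, or $N$ dyadic rings, such that
\[
 \|f-g_N\|_q\leqslant CN^{-s/d}|f|_{V_{pq}^k}.
\]
We give a short self-contained proof, including the case $q=\infty$. The
partition is obtained by one induction on the number of disjoint cubes where
$f$ is badly approximated. The error on a ring is estimated by covering the
ring with at most $2d$ boxes.
\end{abstract}

\section{Introduction}

\subSect{} The subject goes back to the following result of Birman and
Solomyak \cite{BS}. In it and below, $Q^d:=[0,1)^d$.

\begin{Old}\label{old1}
Let $f\in W_p^k(Q^d)$ and $\frac kd>\frac1p-\frac1q$. For each $N$, some
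piecewise polynomial of degree $k-1$ on a partition of $Q^d$ into at most $N$
dyadic cubes lies within $CN^{-k/d}|f|_{W_p^k}$ of $f$ in $L_q$.
\end{Old}

At the limiting exponent, partitions into dyadic cubes no longer suffice.
Cohen, DeVore, Petrushev and Xu \cite{CDPX} for $d=2$, and Wojtaszczyk \cite{W}
for $d>2$, treated the case $k=p=1$ by admitting differences of dyadic cubes,
called rings.

\begin{Old}\label{old2}
Let $f\in BV(Q^d)$, $d\geqslant2$. For each $N$, some piecewise constant
function on a partition of $Q^d$ into at most $N$ rings lies within
$CN^{-1/d}|f|_{BV}$ of $f$ in $L_{d/(d-1)}$.
\end{Old}

\subSect{} Brudnyi \cite{B17} extended Theorem~\ref{old2} to higher
smoothness. His result, Theorem~\ref{main} below, concerns the following spaces,
which he had introduced in \cite{B71}. Let $\PP_{k-1}$ consist of the
polynomials on $\mathbb R^d$ of degree at most $k-1$, and put
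\[
 E_k(f;S;L_q):=\min_{m\in\PP_{k-1}}\|f-m\|_{L_q(S)}.
\]

\begin{Def}\label{def}
A function $f\in L_q(Q^d)$ belongs to $V_{pq}^k$ if
\begin{equation}\label{var}
 |f|_{V_{pq}^k}:=\sup_\Delta\Big\{\sum_{K\in\Delta}E_k(f;K;L_q)^p\Big\}^{1/p}
 <\infty,
\end{equation}
the supremum being over families $\Delta$ of pairwise disjoint cubes in $Q^d$,
dyadic or not. The number $s:=d(\frac1p-\frac1q)$ is the \emph{smoothness} of
the space.
\end{Def}

This is the working definition of \cite[\S~3.1]{B17}. By \cite{B70}, it is
equivalent to the one based on $k$-th differences.

\subSect{} The proof in \cite{B17} regards the variation of $f$ on a set as a
weight. It regularizes $f$ to make this weight absolutely continuous, cuts the
tree of heavy dyadic cubes into paths, and sums a multiscale expansion of $f$
along the paths. The error on a ring is controlled by a covering lemma of
Brudnyi and Dolnikov, which is built from Hamiltonian cycles of the hypercube
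graph.

The closest other work is that of Hu, Kopotun and Yu \cite{HKY}, extended to
general filtrations by Gulgowski, Kamont and Passenbrunner \cite[\S~3]{GKP}.
For $q<\infty$ they obtain the same rate for a variation defined by disjoint
\emph{rings}. To apply their result to \eqref{var}, one still needs the ring
estimate of \cite{B17}.

We replace the weight by an integer. Call a cube $K$ \emph{bad} if
$E_k(f;K;L_q)>\eps$, and count the disjoint bad cubes that fit into a set. Pass
to the smallest dyadic cube that retains the whole count. The ring left behind
contains no bad cube, and every son of the new cube has a smaller count. So the
partition comes from a plain induction, with no regularization, paths or
expansions. A ring without bad cubes is then handled by an explicit covering
with at most $2d$ boxes.

Alternately shrinking and splitting a cube is the standard construction of the
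compressed quadtree of a finite point set, see \cite{C} and \cite[Ch.~2]{H}. We
apply it to a packing number in place of the number of points. The ring estimate
itself is due to Brudnyi, and passing between overlapping cubes is a standard
device that he also uses. What differs here is the covering.

\subSect{} The theorem is stated in \S~2. Its proof occupies \S~3, on rings, and
\S~4, on the partition, and quotes no result from the papers above. The limiting
case of Theorem~\ref{old1} is deduced in \S~5. The Appendix is not needed for the
proof. It shows that the constant must depend on $k$.

\section{Formulations of the Main Results}

A \emph{box} is a product of $d$ intervals $[a_i,b_i)$. A \emph{cube} $K$ is a
box whose edges have a common length $\ell(K)$. We write $\DD$ for the family of
dyadic subcubes of $Q^d$. The \emph{sons} of a dyadic cube are its $2^d$ dyadic
subcubes of half the edge length. A \emph{ring} is a set $Q^*\setminus Q$, where
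$Q^*\in\DD$ and $Q\subsetneq Q^*$ is a dyadic cube or is empty. In particular,
dyadic cubes are rings.

For a finite family $\Delta$ of sets, $\PP_{k-1}(\Delta)$ consists of the sums
$\sum_{S\in\Delta}P_S\cdot1_S$ with $P_S\in\PP_{k-1}$. The letter $c$ denotes
positive constants that depend only on $k$ and $d$ and may change from line to
line.

\begin{Thm}[{\cite[Theorem~2.1]{B17}}]\label{main}
Let $d\geqslant2$, $1\leqslant p<q\leqslant\infty$ and $0<s\leqslant k$. Let
$f\in V_{pq}^k$, and if $q=\infty$ let $f$ be uniformly continuous. Then the
following holds for every $N\in\mathbb N$.

(a) There are a covering $\Delta_N\subset\DD$ of $Q^d$ by at most $N$ cubes and
a function $g_N\in\PP_{k-1}(\Delta_N)$ with
\begin{equation}\label{rate}
 \|f-g_N\|_q\leqslant c(k,d)\,N^{-s/d}\,|f|_{V_{pq}^k}.
\end{equation}

(b) The same is true with a partition of $Q^d$ into at most $N$ rings in place
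of $\Delta_N$.
\end{Thm}

\begin{Rem}
In the arXiv version of \cite{B17}, the statement of the theorem has $c(d)$ in
\eqref{rate}, while the inequality proved there, (4.3), has $c(k,d)$. The former
is a misprint: by Proposition~\ref{dep}, no constant independent of $k$ is
possible.
\end{Rem}

We record the best known consequence, also from \cite{B17}.

\begin{Cor}\label{sob}
Let $1\leqslant p<q<\infty$, $\frac kd=\frac1p-\frac1q$ and $f\in W_p^k(Q^d)$.
Then (a) and (b) hold with the bound $C(k,d,p)\,N^{-k/d}|f|_{W_p^k}$.
\end{Cor}

\section{Local Approximation on Boxes and Rings}

Fix $1\leqslant q\leqslant\infty$ and $f\in L_q(Q^d)$. We abbreviate
\[
 \|\cdot\|_S:=\|\cdot\|_{L_q(S)},\qquad E(S):=E_k(f;S;L_q),\qquad
 M(S):=\sup_{\text{cubes }K\subset S}E(K),
\]
and choose $m_S\in\PP_{k-1}$ with $\|f-m_S\|_S=E(S)$.

\subSect{} \textit{Boxes}. Let $K'\subset K$ be cubes with
$\ell(K')\geqslant\ell(K)/2$. Then $\|P\|_K\leqslant c\|P\|_{K'}$ for all
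$P\in\PP_{k-1}$. Indeed, after a homothety $K'=Q^d$ and $K\subset[-1,2]^d$, and
the equivalence of norms on $\PP_{k-1}$ gives
\[
 \|P\|_K\leqslant2^d\max_{[-1,2]^d}|P|\leqslant c\|P\|_{L_1(K')}
 \leqslant c\|P\|_{K'}.
\]
Taking $P=m_K-m$, we obtain for every $m\in\PP_{k-1}$
\begin{equation}\label{step}
 \|f-m\|_K\leqslant E(K)+c\|m_K-m\|_{K'}
 \leqslant c\big(\|f-m\|_{K'}+E(K)\big).
\end{equation}

\begin{Lem}\label{box}
Let a box $B\subset Q^d$ contain a cube $K$ and have no edge longer than
$3\ell(K)$. Then for every $m\in\PP_{k-1}$
\[
 \|f-m\|_B\leqslant c\big(\|f-m\|_K+M(B)\big).
\]
\end{Lem}

\begin{proof}
The box is a union of at most $3^d$ translates $K+v\subset B$, and each such $v$
satisfies $\max_i|v_i|\leqslant2\ell(K)$. The cubes $K+jv/4$,
$0\leqslant j\leqslant4$, lie in $B$, and any two consecutive ones share a cube
of edge $\ell(K)/2$. Four applications of \eqref{step} give
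$\|f-m\|_{K+v}\leqslant c(\|f-m\|_K+M(B))$. Now sum over the translates.
\end{proof}

\subSect{} \textit{Rings}.

\begin{Thm}\label{ring}
If $d\geqslant2$, then $E(R)\leqslant c\,M(R)$ for every ring $R$.
\end{Thm}

\begin{proof}
Let $R=Q^*\setminus Q$. If $Q$ is empty, there is nothing to prove. Otherwise
$Q$ lies in a son of $Q^*$. Homotheties and the reflections $x_i\mapsto1-x_i$
preserve $\PP_{k-1}$ and take cubes to cubes up to null sets. So we may assume
that
\[
 Q^*=Q^d,\qquad Q=\prod_{i=1}^d[a_i,a_i+h)\subset[0,\tfrac12)^d.
\]
Since $Q$ is dyadic, either $a_i=0$ or $a_i\geqslant h$. Consider the following
boxes in $R$, the second kind only for those $i$ with $a_i>0$:
\begin{align*}
 U_i&:=\{x\in Q^d:\ x_i\geqslant a_i+h\},\\
 L_i&:=\{x\in Q^d:\ x_i<a_i,\ \text{ and }\
 a_j-a_i\leqslant x_j<a_j+h+a_i\ \text{ for all }j\ne i\}.
\end{align*}

These boxes cover $R$. Indeed, suppose that $x\in R$ lies in no $U_j$, so that
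$x_j<a_j+h$ for all $j$. Choose $i$ to maximize $a_i-x_i$. The maximum is
positive because $x\notin Q$, and $a_j-x_j\leqslant a_i-x_i\leqslant a_i$ for
all $j$. Hence $x\in L_i$.

Let $K_0:=[\frac12,1)^d\subset R$ and $m:=m_{K_0}$. Each $U_i$ contains $K_0$,
so Lemma~\ref{box} gives
\begin{equation}\label{U}
 \|f-m\|_{U_i}\leqslant c\,M(R).
\end{equation}
The edges of $L_i$ are at most $2a_i+h\leqslant3a_i$. Since
$a_j+h+a_i\leqslant1$, the box $L_i$ contains the cube
\[
 K_i:=\{x:\ 0\leqslant x_i<a_i,\ \text{ and }\
 a_j+h\leqslant x_j<a_j+h+a_i\ \text{ for all }j\ne i\}
\]
of edge $a_i$. As $d\geqslant2$, there is an index $j\ne i$, and
$K_i\subset U_j$. Therefore Lemma~\ref{box} and \eqref{U} give
$\|f-m\|_{L_i}\leqslant c\,M(R)$. Summing over the at most $2d$ boxes, we get
$\|f-m\|_R\leqslant c\,M(R)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subSect{} \textit{The partition}. Suppose that certain cubes in $Q^d$ are
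declared \emph{bad}, and that their edges are bounded below by a positive
number. Let $\nu(S)$ be the largest number of pairwise disjoint bad cubes
contained in $S$. It is finite, and clearly
\begin{equation}\label{super}
 \sum_i\nu(S_i)\leqslant\nu(S)\qquad\text{for disjoint sets }S_i\subset S.
\end{equation}
Put $\tau(n):=\max\{2n-1,0\}$.

\begin{Lem}\label{part}
Every $Q\in\DD$ has a partition into at most $1+2^d\tau(\nu(Q))$ rings, none of
which contains a bad cube.
\end{Lem}

\begin{proof}
We use induction on $n:=\nu(Q)$. For $n=0$, take $\{Q\}$.

Let $n\geqslant1$. Since $\nu$ vanishes on all sufficiently small cubes, there
is a smallest dyadic cube $Q'\subset Q$ with $\nu(Q')=n$. By \eqref{super},
$\nu(Q\setminus Q')=0$. Let $n_1,\dots,n_{2^d}$ be the values of $\nu$ on the
sons of $Q'$. Then $n_i<n$ by the choice of $Q'$, and $\sum n_i\leqslant n$ by
\eqref{super}. It follows that
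\[
 \sum_i\tau(n_i)\leqslant2n-2.
\]
Indeed, the sum is at most $2\sum n_i-2$ if at least two of the $n_i$ are
positive, and at most $2\max n_i$ otherwise.

Partition the sons of $Q'$ by the induction hypothesis, and add the ring
$Q\setminus Q'$ if it is nonempty. The number of rings is at most
\[
 1+\sum_{i=1}^{2^d}\big(1+2^d\tau(n_i)\big)\leqslant1+2^d(2n-1).\qedhere
\]
\end{proof}

\subSect{} \textit{Proof of Theorem~\ref{main}}. If $|f|_{V_{pq}^k}=0$, then $f$
is a polynomial of degree at most $k-1$. So we may assume that
$|f|_{V_{pq}^k}=1$. Put
\[
 \eps:=\big(2^{d+2}/N\big)^{1/p}\leqslant2^{d+2}N^{-1/p},
\]
and declare a cube $K\subset Q^d$ bad if $E(K)>\eps$. The edges of the bad cubes
are bounded below. For $q<\infty$ this follows from $E(K)\leqslant\|f\|_K$ and
the absolute continuity of the integral. For $q=\infty$ it follows from the
uniform continuity of $f$. By \eqref{var},
\begin{equation}\label{count}
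 n:=\nu(Q^d)\leqslant\eps^{-p}=2^{-d-2}N.
\end{equation}

Let $\RR$ be the partition of $Q^d$ given by Lemma~\ref{part}. If $n=0$, then
$\RR=\{Q^d\}$. Otherwise $\card\RR\leqslant2^{d+1}n\leqslant N/2$. Every
$R\in\RR$ has $M(R)\leqslant\eps$, so $E(R)\leqslant c\eps$ by
Theorem~\ref{ring}. Hence $g_N:=\sum_{R\in\RR}m_R\cdot1_R$ satisfies
\[
 \|f-g_N\|_q\leqslant(\card\RR)^{1/q}\max_{R\in\RR}E(R)
 \leqslant cN^{1/q-1/p}=cN^{-s/d}.
\]
This proves (b).

For (a), write $m_R\cdot1_R=m_R\cdot1_{Q^*}-m_R\cdot1_Q$ for each ring
$R=Q^*\setminus Q$ of $\RR$. The cubes $Q^*$ and the nonempty cubes $Q$ form a
covering $\Delta_N$ of $Q^d$ with at most $N$ members, and
$g_N\in\PP_{k-1}(\Delta_N)$. \qed

\begin{Rem}
The condition $s\leqslant k$ was not used. The finiteness of \eqref{var} entered
only through \eqref{count}. Thus the conclusion holds whenever, for each
$\eps>0$, any disjoint family of cubes with $E(K)>\eps$ has at most
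$(A/\eps)^p$ members. The number $A$ then replaces $|f|_{V_{pq}^k}$ in
\eqref{rate}.
\end{Rem}

\section{Proof of the Corollary}

Write $|f|_{W_p^k(K)}^p:=\sum_{|\alpha|=k}\int_K|D^\alpha f|^p\,dx$. For
$\frac kd=\frac1p-\frac1q$ and $q<\infty$, the classical Sobolev--Poincar\'e
inequality (see \cite[Ch.~4]{Z}) states that
\[
 E_k(f;K;L_q)\leqslant C(k,d,p)\,|f|_{W_p^k(K)}.
\]
The constant is the same for all cubes $K$, since both sides scale alike.
Summing $p$-th powers over disjoint cubes gives
$|f|_{V_{pq}^k}\leqslant C(k,d,p)|f|_{W_p^k(Q^d)}$. Here $s=k$ and
$d>k\geqslant1$, so Corollary~\ref{sob} follows from Theorem~\ref{main}. \qed

\section*{Appendix. Dependence of the Constant on $k$}
\setcounter{Thm}{0}
\renewcommand{\theThm}{A.\arabic{Thm}}

\begin{Pro}\label{dep}
Let $d=2$ and $N\in\mathbb N$. There are $k\geqslant2$, $q_0\in[2,\infty)$ and a
uniformly continuous $f$ such that, for $q_0\leqslant q\leqslant\infty$,
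\[
 |f|_{V_{1q}^k}\leqslant4\qquad\text{and}\qquad\|f-g\|_q>\tfrac14
\]
whenever $g\in\PP_{k-1}(\Delta)$, $\Delta\subset\DD$ and
$\card\Delta\leqslant N$.
\end{Pro}

For these parameters $1\leqslant s\leqslant2\leqslant k$, so the constant in
\eqref{rate} is at least $\sqrt N/16$. It is therefore unbounded as $k$ varies.

\begin{proof}
\textit{The function.} Use the coordinates $(t,u):=x-(\frac13,\frac13)$. Put
\[
 \theta_0:=2^{-16},\qquad\theta_{r+1}:=\theta_r^4,\qquad w:=\theta_{N+1},\qquad
 S:=\{t>w,\ |u|<w\}.
\]
On $[0,1]\times[-1,1]$, take a continuous function $\varphi$ with values in
$[0,\frac34]$ that vanishes off $S$ and equals $\frac34$ when $t\geqslant2w$,
$u=0$. Approximating $\varphi/t$ within $\frac14$ by the Weierstrass theorem, we
obtain a polynomial $G$ with $|G-\varphi|\leqslant t/4$ on this rectangle. Fix
an integer $n>\max\{\deg G,\,4\pi\theta_N^{-3/2}\}$, put $k:=2n$, and define
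\[
 f:=G(t,u)\cos\big(n\arccos(1-t)\big)\ \text{ for }t\geqslant0,\qquad
 f:=0\ \text{ for }t<0.
\]
Then $f$ is uniformly continuous and $|f|\leqslant1$. The cosine is a Chebyshev
polynomial in $1-t$, so $f$ agrees with an element of $\PP_{k-1}$ on each side
of the line $t=0$.

\textit{The variation.} In a disjoint family of squares, only those meeting this
line contribute to \eqref{var}. Their projections on the $u$-axis are disjoint.
If such a square $K$ misses $S$, then $|f|\leqslant\ell(K)$ on $K$, so these
squares contribute at most $1$ in total. If $K$ meets $S$, then $\ell(K)>w$ and
its projection contains one of the points $-w,0,w$. There are at most three
squares of this kind. Hence
$|f|_{V_{1q}^k}\leqslant|f|_{V_{1\infty}^k}\leqslant4$.

\textit{The error.} Let $D_r$ be the dyadic square of edge $\theta_r$ containing
$(\frac13,\frac13)$. This point is at distance $\theta_r/3$ from the boundary of
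$D_r$. Put $R_r:=D_r\setminus D_{r+1}$ for $0\leqslant r\leqslant N$. A dyadic
square that neither contains nor misses $R_r$ lies in $D_r$ but not in
$D_{r+1}$, which can happen for at most one $r$. So each $g$ in the statement
agrees with an element of $\PP_{k-1}$ on some $R_r$. It suffices to show that
$E_k(f;R_r;L_q)>\frac14$ for all $r$.

First let $q=\infty$. Suppose that $P\in\PP_{k-1}$ and
$|f-P|\leqslant\frac14$ on $R_r$. Put $\theta:=\theta_r$ and
$I:=[\theta^3,2\theta^3]$. For $t\in I$, the two segments
$\{(t+y,\pm y):|y|\leqslant\theta/4\}$ lie in $R_r$, where $|P|\leqslant2$.
Bernstein's inequality states that
$|\psi'(0)|\leqslant\rho^{-1}\deg\psi\cdot\max_{[-\rho,\rho]}|\psi|$ for
polynomials $\psi$ of one variable \cite[Ch.~4]{DL}. Applying it on both
segments and averaging, we get
\[
 |\partial_tP(t,0)|\leqslant16n/\theta,\qquad t\in I.
\]
On $I$, the phase $n\arccos(1-t)$ has derivative at least $n/(2\theta^{3/2})$,
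so it increases by at least $2\pi$. Also $G(t,0)\geqslant\frac12$ there. Hence
$I$ contains two points, at most $2\pi\theta^{3/2}/n$ apart, with
$f(t,0)\geqslant\frac12$ at one and $f(t,0)\leqslant-\frac12$ at the other. The
values of $P$ at these points differ by at least $\frac12$. By the derivative
bound they differ by at most $32\pi\sqrt\theta\leqslant\pi/8<\frac12$, a
contradiction.

Finally, suppose that $\|f-P_j\|_{L_{q_j}(R_r)}\leqslant\frac14$ with
$P_j\in\PP_{k-1}$ and $q_j\to\infty$. The $P_j$ are bounded in $L_1(R_r)$, so a
subsequence converges to some $P\in\PP_{k-1}$. Then
$\|f-P\|_{L_q(R_r)}\leqslant\frac14$ for every finite $q$, and hence for
$q=\infty$, which we have just excluded. This gives $q_0$.
\end{proof}

\begin{thebibliography}{CDPX}

\bibitem[BS]{BS} M.~Sh.~Birman and M.~Z.~Solomyak, \emph{Piecewise-polynomial
approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967),
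331--355.

\bibitem[B-70]{B70} Yu.~Brudnyi, \emph{A multidimensional analog of a theorem of
Whitney}, Math. USSR-Sb. 11 (1970), 157--170.

\bibitem[B-71]{B71} Yu.~Brudnyi, \emph{Spaces defined by means of local
approximations}, Trudy Moskov. Mat. Obshch. 24 (1971), 69--132.

\bibitem[B-17]{B17} Yu.~Brudnyi, \emph{Nonlinear piecewise polynomial
approximation and multivariate $BV$ spaces of a Wiener--L.~Young type. I},
J.~Approx. Theory 218 (2017), 9--41; arXiv:1511.03971. Our references follow the
numbering of the arXiv version.

\bibitem[C]{C} K.~L.~Clarkson, \emph{Fast algorithms for the all nearest
neighbors problem}, Proc. 24th IEEE Symposium on Foundations of Computer Science
(1983), 226--232.

\bibitem[CDPX]{CDPX} A.~Cohen, R.~DeVore, P.~Petrushev and H.~Xu,
\emph{Nonlinear approximation and the space $BV(\mathbb R^2)$}, Amer. J. Math.
121 (1999), 587--628.

\bibitem[DL]{DL} R.~DeVore and G.~Lorentz, \emph{Constructive Approximation},
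Springer, 1993.

\bibitem[GKP]{GKP} J.~Gulgowski, A.~Kamont and M.~Passenbrunner,
\emph{Properties of local orthonormal systems, Part III: Variation spaces},
arXiv:2310.17309.

\bibitem[H]{H} S.~Har-Peled, \emph{Geometric Approximation Algorithms}, Amer.
Math. Soc., 2011.

\bibitem[HKY]{HKY} Y.~K.~Hu, K.~A.~Kopotun and X.~M.~Yu, \emph{On multivariate
adaptive approximation}, Constr. Approx. 16 (2000), 449--474.

\bibitem[W]{W} P.~Wojtaszczyk, \emph{Projections and non-linear approximation in
the space $BV(\mathbb R^d)$}, Proc. London Math. Soc. (3) 87 (2003), 471--497.

\bibitem[Z]{Z} W.~P.~Ziemer, \emph{Weakly Differentiable Functions}, Springer,
1989.

\end{thebibliography}

\end{document}
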